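\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Nov}{\mathsf{Nov}}
\def\k{\Bbbk}
\def\calO{\mathcal{O}}

\title{Universal identities of Novikov algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko, Ismailov and Umirbaev proved that in zero characteristic a Novikov algebra with a nontrivial identity is right associator nilpotent and has a right nilpotent commutator ideal. We find the optimal form of this theorem and extend it to all fields. For an identity of degree $d$, the best possible indices of nilpotence are $d-1$ and $d$, and they remain valid in characteristic $p\ge d$. In any characteristic, every nontrivial identity implies an explicit universal one, in which associators are replaced by Wronskians. If the identity is multilinear, then, modulo a right nilpotent ideal, the algebra has the same multilinear identities as a finite product of explicit simple algebras of dimension less than $d$ over extensions of the ground field. We deduce that the PI-exponent of every Novikov algebra exists, and determine all its possible values.
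\end{abstract}

\maketitle

\section{Introduction}

\emph{Novikov algebras} are the algebras over a field $\k$ whose product is left-symmetric and right-commutative:
\[
(x,y,z)=(y,x,z),\qquad (x\circ y)\circ z=(x\circ z)\circ y,
\]
where $(x,y,z)=(x\circ y)\circ z-x\circ(y\circ z)$. They originate in the Hamiltonian formalism \cite{BN,GD}, and the basic example is a commutative associative algebra with a derivation, with the product $x\circ y=xy'$. An identity is \emph{nontrivial} if it fails in some Novikov algebra.

Dotsenko, Ismailov and Umirbaev \cite{DIU} discovered that in zero characteristic all nontrivial identities have consequences of one and the same shape. The purpose of this paper is to make their theorem sharp and to remove the restriction on the characteristic. Their other main result, the finite basis theorem, supplies one of our tools.

\subsection{Universal identities}
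Put $(N,N,N)^R_0=N$ and $(N,N,N)^R_{m+1}=((N,N,N)^R_m,N,N)$. According to \cite{DIU}, a Novikov algebra $N$ of zero characteristic with a nontrivial identity is \emph{right associator nilpotent}, that is, $(N,N,N)^R_m=0$ for some $m$. Moreover, its commutator ideal is right nilpotent (long enough left-normed products vanish), and $N$ is solvable as a Lie algebra. The relations between these properties are discussed in \cite{Pan1,TUZ}. In positive characteristic, Dzhumadildaev and Tulenbaev \cite{DzT} treated right nil identities of index less than $p$, while Panasenko \cite{Pan2} constructed a prime algebra that is right nil of index $p+1$. We know of no earlier result of this kind for arbitrary identities in positive characteristic.

We prove that an identity of degree $d$ implies $(N,N,N)^R_{d-1}=0$ and right nilpotence of index at most $d$ of the commutator ideal, provided that the characteristic is zero or at least~$d$ (Theorem~\ref{th:sharp}). Both indices are optimal, and so is the condition $p\ge d$ for every odd~$p$. This is a special case of a result valid over all fields (Theorem~\ref{th:univ}). Let $q=p^r$ be the largest power of $p$ below $d$. The operator $x\mapsto(x,u,z)=-xuz''$ has to be replaced by the multiplication by
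\[
u_1u_2\cdots u_{1+p+\cdots+p^r}\det\bigl(z_i^{(1+p^e)}\bigr)_{0\le i,e\le r}.
\]
If the given identity is multilinear, any product of $d-1$ such operators vanishes. For an arbitrary identity over an infinite field, the $q$-th power of this product vanishes. Over a finite field one more explicit factor is needed.

\subsection{Simple algebras and the radical}
The result just described is analogous to Amitsur's theorem \cite{Am} that an associative PI-algebra satisfies a power of a standard identity. A finer result of the associative theory is Kemer's theorem \cite{Kem}: in zero characteristic, a T-ideal agrees, up to nilpotence, with a finite intersection of explicitly known verbally prime T-ideals. We prove its counterpart for multilinear Novikov identities over any field (Theorem~\ref{th:rad}). The role of matrix algebras is played by the ground field and by the spaces of solutions of the differential equations
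\[
a^{(p^r)}+c_{p^{r-1}}a^{(p^{r-1})}+\cdots+c_pa^{(p)}+c_1a'+c_0(a-\xi a')=0
\]
in divided power series in $\xi$. In zero characteristic only the ground field remains, and one recovers the right nilpotence of the commutator ideal. Finite-dimensional simple Novikov algebras of positive characteristic are studied in \cite{LPX,PZ,Xu}. We do not use their classification, and we do not claim that the algebras above are new.

\subsection{Growth of codimensions}
The PI-exponent of an associative PI-algebra of zero characteristic exists and is an integer \cite{GZ}. For Novikov algebras, Dzhumadildaev \cite{Dzh} showed that the whole variety has exponent $4$, and the codimensions of two-dimensional complex algebras are computed in \cite{FKL}. We show that the exponent always exists (Theorem~\ref{th:exp}). Its values are $0,1,2,4$ in zero characteristic. In characteristic $p$ one has to add the numbers
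\[
E_q=\min_{0<z\le1}\frac{1+z+\cdots+z^{q-1}}{z},\qquad q=p,p^2,p^3,\ldots
\]
Here $E_2=2$, $E_3=3$, and $3<E_q<4$ for $q\ge4$. The number $E_4\approx3.61$ has appeared before as the exponent of a nonassociative algebra of zero characteristic \cite{ZR}.

\subsection{Structure of the paper}
Section~\ref{sec:rec} encodes multilinear identities by commutative polynomials and recalls the leading term argument of \cite{DIU}. Section~\ref{sec:univ} derives the universal identities; the idea of comparing $f(yz')$ with $f(y)z'$ also comes from \cite{DIU}. Section~\ref{sec:rad} describes the radical. There we use alternating polynomials as scalars, in the manner of Razmyslov \cite{Raz} and Zubrilin \cite{Zub}. Section~\ref{sec:exp} deals with the exponent.

Two quantitative questions are left open. We determine the largest Lie derived length compatible with an identity of degree $d$ only to within one (exactly, if $d-1$ is a power of~$2$), and we do not determine the least number of Wronskian factors when $r>0$.

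\section{Recollections}\label{sec:rec}

The field $\k$ is arbitrary, of characteristic $p\ge0$. If $p=0$, the only ``power of $p$'' is $p^0=1$. The degree of an identity is its total degree. An identity of degree one forces the algebra to be zero, so we consider identities of degree $d\ge2$. We use the facts that a product of ideals of a Novikov algebra is an ideal (see \cite{TUZ}), and that a solvable Novikov algebra is right nilpotent \cite{ShZh}.

\subsection{Differential polynomials and symbols}
Give the variable $x^{(j)}$ of the algebra of differential polynomials the \emph{weight} $j-1$. By a theorem of Dzhumadildaev and L\"ofwall \cite[Th.~7.8]{DzhL}, the free Novikov algebra is the space of differential polynomials of weight $-1$, with the product $f\circ g=fg'$. In particular, $f=0$ implies $fb=0$ for every $b$ of weight zero: substitute $f$ for a new variable $x$ in the Novikov polynomial $xb$.

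Let $\Lambda$ be the polynomial algebra over $\k$ in countably many variables. The \emph{symbol} of $a_1^{(\beta_1)}\cdots a_n^{(\beta_n)}$ is $t_1^{\beta_1}\cdots t_n^{\beta_n}$. Thus, for a finite set $X$ of variables, the component $\Nov(X)$ of the Novikov operad is the space of forms of degree $|X|-1$ in $X$. Put $\sigma_X=\sum_{t\in X}t$. For $f\in\Nov(X)$ and $g\in\Nov(Y)$ with disjoint $X$ and $Y$, the product $f\circ g$ is $\sigma_Yfg$, and the substitution of $g$ for the argument $t$ of $f$ is $f|_{t=\sigma_Y}\,g$.

The ideals of the operad $\Nov$ are precisely the collections of all multilinear identities of Novikov algebras. For an ideal $I$, we denote by $I[N]$ the ideal of $N$ spanned by the values of $I$, and say that $N$ \emph{satisfies} $I$ if $I[N]=0$.

Undifferentiated arguments are not visible in a symbol, which makes the following convention useful. If $f\in\Lambda$ is a form of degree $e$ involving at most $e+1$ variables, we write $f\in I$ when $f\in I(X)$ for some, and hence every, set $X$ of $e+1$ variables containing them. Some care is needed with sums. The rule is:
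\begin{equation}\label{eq:lin}
\parbox{0.85\textwidth}{if several forms of degree $e$ belong to $I$ and together involve at most $e+1$ variables, then their linear combinations belong to $I$.}
\end{equation}
We call the following operations on polynomials $f\in\Lambda$ \emph{elementary}:
\begin{itemize}
\item[(a)] permutations of the variables of $\Lambda$;
\item[(b)] multiplication by a monomial in variables that do not occur in $f$;
\item[(c)] $f\mapsto t\cdot f|_{t\mapsto t+s}$, where $s\ne t$ does not occur in $f$.
\end{itemize}
They preserve membership in any ideal: (b) is the multiplication by a monomial of weight zero, and (c) is the substitution $a\mapsto a'b$. If $t$ does not occur in $f$, then (c) is a case of (b).

We write $f*g$ for the product of copies of $f$ and $g$ in disjoint sets of variables, and $f^{*m}$ for the corresponding power. Put $\alpha=t^2$. Since $(x,y,z)=-xyz''$, the identity with the symbol $\alpha^{*m}$ says that $(N,N,N)^R_m=0$.

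Let $J_m\subset\Nov$ be spanned by the monomials with at least $m$ exponents greater than one. It is an ideal, because for $e\ge2$ every monomial of $t(t+s)^e$ has such an exponent. The next lemma shows that $J_m$ is generated by $\alpha^{*m}$. In particular, for $J=J_1$ the ideal $J[N]$ is the associator ideal of $N$.

\begin{lemma}\label{lm:raise}
If $I$ is an ideal and $h*t^2\in I$, then $h*t^n\in I$ for all $n\ge2$.
\end{lemma}

\begin{proof}
Assume this for the exponents $2,\ldots,n$. By (c), we have $ht(t+s)^n\in I$. In each term $ht^{n+1-j}s^j$ with $1\le j\le n$, one of the two exponents lies between $2$ and $n$, so that term belongs to $I$. By \eqref{eq:lin}, $ht^{n+1}\in I$.
\end{proof}

For $f\in\Nov(X)$, let $\lambda(f)$ be the sum of the coefficients of its squarefree monomials. Then
\begin{equation}\label{eq:lambda}
\sigma_Xf\equiv\lambda(f)\prod_{t\in X}t\pmod J .
\end{equation}
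The field $\k$ is isomorphic to the Novikov subalgebra $\k\xi$ of $\k[\xi]$, and $f(\xi,\ldots,\xi)=\lambda(f)\xi$. So $f$ is an identity of $\k$ if and only if $\lambda(f)=0$.

\subsection{Leading words}
The monomials of $\Nov(n)$ correspond to \emph{Novikov words}, that is, words $w_1\ldots w_n$ in nonnegative integers with the sum $n-1$. For such a word,
\begin{equation}\label{eq:zeros}
\#\{i\colon w_i=0\}=1+\sum_{w_i>0}(w_i-1).
\end{equation}
We compare words of the same length first by the number of zeros and then lexicographically; the \emph{leading word} of a polynomial is the largest word occurring in it. For arbitrary words, we write $u\trianglelefteq w$ if $u$ is obtained from $w$ by deleting letters and by decreasing positive letters to positive ones. The following lemma is essentially contained in the proof of \cite[Th.~5]{DIU}.

\begin{lemma}\label{lm:lead}
Let $u$ be the leading word of $f$, and let $w$ be a Novikov word with $u\trianglelefteq w$. Then $w$ is the leading word of a polynomial obtained from $f$ by elementary operations. Consequently, every ideal has finitely many elements from which elementary operations produce a spanning set of each of its components.
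\end{lemma}

\begin{proof}
Place the variables of $f$ at the positions where $u$ is embedded in $w$. Operation (c) increases the number of zeros of a monomial by at most one. It increases it only if the exponent of $t$ is positive, and only in the term that is free of $s$. Hence, applied at a positive letter of the leading word, it increases that letter by one and inserts a zero at the position of $s$. By \eqref{eq:zeros}, the word $w$ has enough unused zeros to raise all letters of $u$ to their values in $w$ in this way. Operation (b) then supplies the remaining letters. The last assertion follows because, by Higman's lemma \cite{Hig}, any set of words has finitely many $\trianglelefteq$-minimal elements.
\end{proof}

\subsection{Divided powers}
For a field $K$, let $\calO(K)$ be the algebra of series $a=\sum_{n\ge0}a_n\xi_n$ with $\xi_i\xi_j=\binom{i+j}{i}\xi_{i+j}$ and with the derivation $\partial\xi_n=\xi_{n-1}$, $\partial\xi_0=0$. The constant term of $a^{(j)}$ is $a_j$. In characteristic $p>0$ we have $a^p=a_0^p$, and for $q=p^r$ the span $\calO_q$ of $\xi_0,\ldots,\xi_{q-1}$ is a differential subalgebra of $\calO(\k)$. As a Novikov algebra, $\calO_q$ satisfies the identity $x^{(q)}y_1\cdots y_q=0$ of degree $q+1$.

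\section{Universal identities}\label{sec:univ}

\subsection{Products of Wronskians}
For $r\ge0$ (with $r=0$ if $p=0$), put
\[
W_r(z_0,\ldots,z_r)=\det\bigl(z_i^{(1+p^e)}\bigr)_{0\le i,e\le r}.
\]
This polynomial has the weight $h=1+p+\cdots+p^r$. Let $U_{r,m}$ be the product of $m$ copies of $u_1\cdots u_hW_r(z_0,\ldots,z_r)$ in disjoint sets of variables. It has weight zero, so $xU_{r,m}$ is a nonzero multilinear Novikov polynomial. The symbol of $xU_{0,m}$ is $\alpha^{*m}$.

We first treat the identities that are additive in each variable.

\begin{proposition}\label{pr:add}
Let $l_1,\ldots,l_n\le l$ be powers of $p$, and let
\[
f=\sum_\beta\gamma_\beta\,\bigl(y_1^{(\beta_1)}\bigr)^{l_1}\cdots\bigl(y_n^{(\beta_n)}\bigr)^{l_n}
\]
be a nonzero Novikov polynomial of degree $d\ge2$. If $p>0$, assume that all $\beta_i$ are less than $p^{r+1}$. Then $f=0$ implies $xU_{r,d-1}^{\,l}=0$.
\end{proposition}

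\begin{proof}
We have $\sum l_i=d$ and $\sum l_i\beta_i=d-1$. Hence $n\le d$, one of the $l_i$, say $l_1$, equals~$1$, and $F=\sum\gamma_\beta t^\beta$ is a nonconstant polynomial of degree at most $d-1$.

Substitute $y_iz'$ for $y_i$ in $f$ and subtract $(z')^{l_i}f$. If we encode $(z^{(j)})^{l_i}$ by $s^j$, the resulting consequence is encoded by $s\Delta_{i,s}F$, where
\[
\Delta_{i,s}F=F|_{t_i\mapsto t_i+s}-F.
\]
The operators $\Delta_{i,s}$ commute and decrease the degree in $t_1,\ldots,t_n$, and $\Delta_{i,s}$, for a new variable $s$, kills only the polynomials that do not depend on $t_i$. Choose a longest sequence $i_1,\ldots,i_m$ such that
\[
G=\Delta_{i_1,s_1}\cdots\Delta_{i_m,s_m}F\ne0.
\]
Then $1\le m\le d-1$, and $G$ depends on $s_1,\ldots,s_m$ only. The formula
\[
\Delta_{i,s+\tilde s}=\Delta_{i,s}+\Delta_{i,\tilde s}+\Delta_{i,s}\Delta_{i,\tilde s}
\]
and the maximality of $m$ show that $G$ is additive in each $s_j$. Its degree in $s_j$ is at most the degree of $F$ in $t_{i_j}$. Therefore $G=\sum_e\eta_es_1^{p^{e_1}}\cdots s_m^{p^{e_m}}$ with $0\le e_j\le r$, and $f=0$ implies
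\[
y_1^{l_1}\cdots y_n^{l_n}\sum_e\eta_e\prod_{j=1}^m\bigl(z_j^{(1+p^{e_j})}\bigr)^{k_j}=0,\qquad\text{where } k_j=l_{i_j}.
\]

Fix $e$ with $\eta_e\ne0$, and perform the following for $j=1,\ldots,m$ in turn. Take new variables $Z_j=(z_{j0},\ldots,z_{jr})$, replace $z_j$ by $z_{ji}$, multiply by the $k_j$-th power of the cofactor of the entry $(i,e_j)$ of $W_r(Z_j)$, and sum over $i$. These cofactors have the same nonnegative weight, so the multiplication is legitimate once we also multiply by suitably many new undifferentiated variables. Raising to the power $k_j$ is additive, so the expansion of a determinant along a column leaves just the term with the chosen $e$:
\[
\eta_e\,y_1^{l_1}\cdots y_n^{l_n}\,v_1v_2\cdots\prod_{j=1}^mW_r(Z_j)^{k_j}=0.
\]
One more multiplication gives
\[
y_1^{l_1}\cdots y_n^{l_n}\,v_1\cdots v_L\prod_{j=1}^{d-1}W_r(Z_j)^{l}=0
\]
with distinct variables $v_i$. Substitute $x$ for $y_1$ and distinct $u$-variables of $U_{r,d-1}$ for $y_2,\ldots,y_n$; there are at least $d-1$ of the latter. Comparing the weights, we see that exactly $L$ undifferentiated factors of $xU_{r,d-1}^{\,l}$ are still missing. We substitute them for $v_1,\ldots,v_L$.
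\end{proof}

\begin{theorem}\label{th:univ}
Let $N$ be a Novikov algebra satisfying a nontrivial identity of degree $d\ge2$. Let $q=p^r$ be the largest power of $p$ that is less than $d$, and put $U=U_{r,d-1}$.
\begin{itemize}
\item[(i)] If the identity is multilinear, or if $q=1$, then $N$ satisfies $xU=0$.
\item[(ii)] If $\k$ is infinite, then $N$ satisfies $xU^q=0$.
\item[(iii)] If $\k$ is finite, then $N$ satisfies $xU^q\bigl((y')^{p^{2a}}-(y')^{p^a}\bigr)=0$ for some $a\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Denote the identity by $f=0$.

(i) The multilinear case is Proposition~\ref{pr:add} with $l=1$. Suppose that $q=1$, so that $p=0$ or $p\ge d$. Over any field, the full linearization of a multihomogeneous component of $f$ of the top degree $d$ is a consequence of $f$. It sends distinct monomials to sums over disjoint sets of multilinear monomials, each sum being multiplied by the product of the factorials of the multiplicities of the factors $x_i^{(j)}$. A monomial of weight $-1$ and degree $d\ge2$ has both differentiated and undifferentiated factors, so the multiplicities are less than $d$. Hence the linearization is nonzero, and we are in the multilinear case.

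(ii) Multihomogeneous components of identities are now identities. Among the nonzero multihomogeneous consequences of $f$ of degree $d$, choose one with the largest number of variables. All its partial linearizations vanish, so it is additive in each variable, and thus has the form considered in Proposition~\ref{pr:add}. As we saw, one of the $l_i$ is $1$, so all $l_i$ are less than $d$, and we may take $l=q$.

(iii) We may assume that $N$ is the free algebra of countable rank of the variety defined by $f$. The multiplication $c$ by $(y')^p$ is well defined on $N$, and it commutes with left and right multiplications since $((y')^p)'=0$. So $N$ is a Novikov algebra over the polynomial ring $\k[c]$. Write $f=f_1+\cdots+f_d$ with $f_j$ homogeneous of degree $j$. Multiplying all arguments by $c^i$ gives $\sum_jc^{ij}f_j=0$ for all $i\ge0$. By the Vandermonde argument, all values of $f_d$ are $\k[c]$-torsion. Thus the algebra $N\otimes_{\k[c]}\k(c)$ over the infinite field $\k(c)$ satisfies $f_d=0$. By (ii), the element $xU^q$ of $N$ is killed by a nonzero polynomial in $c$. Since $\k$ is finite, that polynomial divides $(c^{p^a}-c)^{p^{a-1}}$ for some $a$, as required.
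\end{proof}

Let us show that the Wronskians, the exponent and the additional factor are all needed. First, $r$ cannot be decreased if $q\ge3$, however many factors are taken. Indeed, $\calO_q$ satisfies an identity of degree $q+1\le d$, while $W_0,\ldots,W_{r-1}$ involve only derivatives of order less than $q$, and so take invertible values on $\calO_q$.

Second, the exponent $q$ in (ii) cannot be decreased. All consequences of the identity $x(y')^q=0$ of degree $q+1$ lie in the ideal generated by the $q$-th powers of the variables and their derivatives, and $xU_{r,m}^{\,e}$ does not lie there if $e<q$. This also shows that $x(y')^p=0$ has no nontrivial multilinear consequences.

Third, if $|\k|=p^a$, then $\calO(\k)$ satisfies $x((y')^{p^{2a}}-(y')^{p^a})=0$, but every $U_{r,m}$ takes invertible values on it. So (ii) fails over every finite field.

\subsection{Optimal indices of nilpotence}
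The case $q=1$ gives the sharp form of the theorem of \cite{DIU}.

\begin{theorem}\label{th:sharp}
Let $N$ be a Novikov algebra satisfying a nontrivial identity of degree $d\ge2$, and let $p=0$ or $p\ge d$. Then
\begin{itemize}
\item[(i)] $(N,N,N)^R_{d-1}=0$, and all products of $d-1$ elements of the associator ideal vanish;
\item[(ii)] all left-normed products of $d$ elements of the commutator ideal vanish;
\item[(iii)] the derived length of the Lie algebra of $N$ is at most $2+\lceil\log_2(d-1)\rceil$.
\end{itemize}
For every $d\ge3$ and every such field, none of the numbers in \textup{(i)} and \textup{(ii)} can be decreased, and the bound in \textup{(iii)} cannot be made less than $2+\lfloor\log_2(d-1)\rfloor$. If $2<p<d$, there is a Novikov algebra with a nontrivial identity of degree $d$ that is neither right associator nilpotent nor Lie-solvable.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:univ}(i) and Lemma~\ref{lm:raise}, the algebra $N$ satisfies $J_{d-1}$. The symbol of any product of $f_1,\ldots,f_m$ is divisible by $f_1\cdots f_m$, which gives (i). The commutator ideal is spanned by values of polynomials $f\in\Nov(X)$ with $\lambda(f)=0$. The right multiplication by such an $f$ multiplies symbols by $\sigma_Xf$, which lies in $J$ by \eqref{eq:lambda}. This gives (ii). Let $\delta_k$ be the Lie polynomial in $2^k$ variables whose values span the $k$-th derived subalgebra. We have just seen that $\delta_2\in J$. For $k\ge2$, the symbol of $\delta_k$ is divisible by $\delta_2^{*2^{k-2}}$, so $\delta_k\in J_{2^{k-2}}$. This gives (iii).

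The monomials that involve at least $d-1$ variables span an ideal of $\Nov$, and this ideal contains $t_1\cdots t_{d-1}\in\Nov(d)$. It does not contain $\alpha^{*(d-2)}$. Nor does it contain a product of $d-2$ associators with the symbols $-t_1^2,\ldots,-t_{d-2}^2$, since such a product remains nonzero when all other variables are set to zero. So (i) is optimal.

Next, let $I$ be generated by $(a_1\cdots a_d)^{(d-1)}$. Its components are spanned by the polynomials $(b_1\cdots b_d)^{(e)}b$, where $e\ge d-1$, the $b_i$ are monomials of weight $-1$, and $b$ is a monomial. Each $b_i$ has an undifferentiated factor, so each of these polynomials is symmetric in some $d$ of its arguments. If all arguments are split into at most $d-1$ pairs, then two of these $d$ arguments form a pair. Hence the alternation in all the pairs annihilates that component of $I$. As $p\ne2$, no nonzero polynomial that is skew-symmetric in each pair lies in $I$. This applies to the left-normed product of $d-1$ commutators, and to $\delta_k$ with $2^{k-1}\le d-1$; both are nonzero, their symbols being products of linear forms. The claims about (ii) and (iii) follow.

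Finally, if $2<p<d$, then $\calO_p$ satisfies an identity of degree $p+1$, and hence one of degree $d$. In this algebra $(x,\xi_0,\xi_2)=-x$, and $\xi_0,\xi_1,\xi_2$ span a perfect Lie subalgebra.
\end{proof}

\section{The radical of an ideal of the Novikov operad}\label{sec:rad}

\subsection{A family of simple algebras}
Let $p>0$, let $K$ be an extension field of $\k$, and let $q=p^r>1$. Consider a polynomial $P\in K[t]$ of the form
\begin{equation}\label{eq:P}
P(t)=A(t)+c_0,\qquad A(t)=t^q+\sum_{i=0}^{r-1}c_{p^i}t^{p^i},\qquad P\ne t^2.
\end{equation}
The operator $A(\partial)$ is a derivation of $\calO(K)$ that commutes with $\partial$, so it is a derivation of the product $\circ$. A direct check shows that $1-\xi_1\partial$ is a derivation of $\circ$ as well. Hence
\[
S(P)=\ker\bigl(A(\partial)+c_0(1-\xi_1\partial)\bigr)
\]
is a Novikov subalgebra of $\calO(K)$. The notation $S(P)$ always refers to a polynomial \eqref{eq:P} over some extension $K$; for $p=0$ there are no such algebras. Dimension and simplicity are understood over $K$.

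A series $a$ lies in $S(P)$ if and only if the functional $t^j\mapsto a_j$ annihilates the polynomials
\[
R_n(t)=t^n\bigl(A(t)+(1-n)c_0\bigr),\qquad n\ge0.
\]
Since $R_n$ is monic of degree $n+q$, the coefficients $a_0,\ldots,a_{q-1}$ can be prescribed arbitrarily and determine $a$. Thus $\dim S(P)=q$. Project $K[t]$ onto the polynomials of degree less than $q$ along the span of the $R_n$. Applying this projection in every variable of $f\in\Lambda$, we obtain the \emph{remainder} $\bar f$.

\begin{lemma}\label{lm:simple}
The algebra $S(P)$ is simple. It satisfies an ideal $I$ if and only if $\bar f=0$ for all $f\in I$. In particular, every nontrivial multilinear identity of $S(P)$ has an exponent that is at least $q$.
\end{lemma}

\begin{proof}
The order of a series is the index of its first nonzero coefficient. The algebra $S(P)$ contains elements of the orders $0,\ldots,q-1$, and any $q$ elements of these orders form a basis. It also contains an element $b$ with $b_2\ne0$; for $q=2$ this is the condition $P\ne t^2$. The left multiplication by an element of order zero decreases a positive order by one, so a nonzero ideal contains an element $a$ of order zero. It then contains the elements $(a,u,b)=-aub''$, $u\in S(P)$, which have all the orders $0,\ldots,q-1$. This proves simplicity.

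The constant term of a value of a multilinear polynomial $f$ is obtained by applying the functionals of the arguments to the symbol. So all these constant terms vanish if and only if $\bar f=0$. If this holds for all $f\in I$, then $I[S(P)]$ is a proper ideal, and hence is zero.
\end{proof}

\subsection{Prime subspaces}
Call a subspace $Q\subset\Lambda$ \emph{stable} if it is closed under the elementary operations. Call it \emph{prime} if, in addition, $1\notin Q$, and $f*g\in Q$ implies $f\in Q$ or $g\in Q$. The following proposition explains where the polynomials \eqref{eq:P} come from.

\begin{proposition}\label{pr:prime}
Let $Q$ be a nonzero prime subspace with $\alpha\notin Q$. Then $p>0$, and there is a polynomial \eqref{eq:P} over an extension of $\k$ for which $Q=\{f\in\Lambda\colon\bar f=0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: extracting coefficients.} Let $V_n=\prod_{1\le i<j\le n}(y_j-y_i)$. Suppose that $f=\sum_{j<n}f_jt^j\in Q$, where the $f_j$ do not involve $t$. Replace $t$ by new variables $y_1,\ldots,y_n$, multiply by the cofactors of a column of the Vandermonde matrix, and add up. The cofactor used for $y_i$ does not involve $y_i$, so we obtain $V_n*f_j\in Q$.

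Let $q\ge1$ be the least number such that $Q$ contains a nonzero polynomial with all exponents at most $q$. Applying the previous remark to all variables of that polynomial, we find a power $V_{q+1}^{*m}$ in $Q$. Thus $V_{q+1}\in Q$, while $V_q\notin Q$ by the minimality of $q$. Since $Q$ is prime, we conclude that
\begin{equation}\label{eq:extract}
\sum_{j<q}f_jt^j\in Q\quad\Longrightarrow\quad f_0,\ldots,f_{q-1}\in Q.
\end{equation}

\emph{Step 2: adjoining scalars.} For a $q$-tuple $Y$ of variables, write $V_{q+1}(Y,t)=\sum_{j=0}^qv_j(Y)t^j$, so that $v_q=V_q$. We claim that for disjoint $q$-tuples $Y$ and $Z$,
\begin{equation}\label{eq:exchange}
v_i(Y)v_j(Z)-v_j(Y)v_i(Z)\in Q.
\end{equation}
For $i\ne j$, let $M_k$ be the minor of the matrix $(z_k^h)_{1\le k\le q,\,0\le h\le q}$ obtained by deleting the row $k$ and the columns $i,j$. It does not involve $z_k$, so $\sum_k(-1)^kM_kV_{q+1}(Y,z_k)\in Q$. The sum $\sum_k(-1)^kM_kz_k^h$ equals $\pm v_j(Z)$ for $h=i$, equals $\pm v_i(Z)$ for $h=j$, and vanishes for the other $h$. So our element of $Q$ is $\pm v_i(Y)v_j(Z)\pm v_j(Y)v_i(Z)$. It vanishes at $Y=Z$, so the signs are opposite, and \eqref{eq:exchange} follows.

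Let $C=\k[c_0,\ldots,c_{q-1}]$ be a polynomial ring, and put $c_q=1$. For $F\in C\otimes\Lambda$ and large $n$, write each monomial in the $c_j$ that occurs in $F$ as $c_{j_1}\cdots c_{j_n}$ with $0\le j_k\le q$, and replace it by $v_{j_1}(Y_1)\cdots v_{j_n}(Y_n)$, where the $Y_k$ are disjoint tuples of new variables. Call the result $F^\sharp$. By \eqref{eq:exchange}, its class modulo $Q$ does not depend on the order of the factors. Increasing $n$ by one replaces $F^\sharp$ by $F^\sharp*V_q$, which does not affect membership in $Q$. So
\[
\widehat Q=\{F\in C\otimes\Lambda\colon F^\sharp\in Q\}
\]
is well defined. It is a $C$-submodule, and it inherits from $Q$ the closure under elementary operations and the property \eqref{eq:extract}. We have $\widehat Q\cap\Lambda=Q$, and $\mathfrak p=\widehat Q\cap C$ is a prime ideal of $C$, because $(FG)^\sharp\equiv F^\sharp*G^\sharp$ for $F,G\in C$. Finally, $V_{q+1}\in Q$ means that $\widehat Q$ contains $P(t)=\sum_{i=0}^qc_it^i$.

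\emph{Step 3: the shape of $P$.} The space $\widehat Q$ contains
\[
tP(t+s)-tP(s)=\sum_{j<q}G_j(t)s^j,\qquad G_j(t)=\sum_{j<i\le q}\binom ijc_it^{i-j+1},
\]
and so it contains all $G_j$, by \eqref{eq:extract}. Since $G_{q-1}=qt^2$ and $\alpha\notin Q$, we have $p>0$ and $p\mid q$. Now all $G_j$ with $j\ge1$ have degree less than $q$. Applying \eqref{eq:extract} again, we get $\binom ijc_i\in\mathfrak p$ for $0<j<i\le q$. Hence $c_i\in\mathfrak p$ unless $i$ is zero or a power of $p$. In particular, $q=p^r$.

Put $A(t)=\sum_{i=0}^rc_{p^i}t^{p^i}$, and define $R_n\in C[t]$ by the same formula as before. Then $R_0\in\widehat Q$. Since $A(t+s)=A(t)+A(s)$, we have
\[
tR_n(t+s)=\sum_{j=0}^n\binom nj\bigl(R_{n+1-j}(t)s^j+t^{n+1-j}R_j(s)\bigr).
\]
If $R_0,\ldots,R_n\in\widehat Q$, then the left-hand side and all terms on the right other than $R_{n+1}(t)$ lie in $\widehat Q$. By induction, $R_n\in\widehat Q$ for all $n$.

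It follows that each $f\in\Lambda$ is congruent modulo $\widehat Q$ to its remainder computed over $C$. By \eqref{eq:extract}, that remainder lies in $\widehat Q$ if and only if all its coefficients lie in $\mathfrak p$. So the image of $P$ over the field of fractions of $C/\mathfrak p$ has the required property. It differs from $t^2$ since $\alpha\notin Q$.
\end{proof}

We deduce a version of the Nullstellensatz.

\begin{proposition}\label{pr:null}
Let $I$ be a nonzero ideal of $\Nov$, and let $g\in\Nov$ be an identity of every algebra $S(P)$ that satisfies $I$. Then $g^{*m}*\alpha^{*n}\in I$ for some $m,n\ge1$.
\end{proposition}

\begin{proof}
Let $Q_0\subset\Lambda$ be the span of all forms that belong to $I$. It is stable. Indeed, to apply (b) or (c) to $f=\sum f_i$ with $f_i\in I$, first rename the variables that occur in the $f_i$ but not in $f$, making them different from those introduced by the operation. Then apply the operation to each $f_i$.

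Put $h=g*\alpha$. If $h^{*m}\in Q_0$, then $h^{*m}$ is a sum of forms of the same degree that belong to $I$. Multiplication by the square of a new variable adds two to the degree and one to the number of variables. After enough such multiplications \eqref{eq:lin} applies, and we are done.

Otherwise, Zorn's lemma gives a stable subspace $Q\supset Q_0$ that is maximal among those containing no $h^{*m}$. Clearly $1,g,\alpha\notin Q$. For each $f$, the space $(Q:f)=\{u\colon u*f\in Q\}$ is stable and contains $Q$. Suppose that $f_1*f_2\in Q$ and $f_1,f_2\notin Q$. Then $(Q:f_1)$ contains $f_2$, and hence contains some $h^{*m}$. So $(Q:h^{*m})$ contains $f_1$, and hence contains some $h^{*n}$, which is impossible. Thus $Q$ is prime. By Proposition~\ref{pr:prime} and Lemma~\ref{lm:simple}, there is an algebra $S(P)$ that satisfies $I$ and for which $\bar g\ne0$. This contradicts the assumption on $g$.
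\end{proof}

\subsection{The structure theorem}
We can now identify the largest ideal of the operad whose values on a given algebra form a solvable ideal.

\begin{theorem}\label{th:rad}
Let $N$ be a Novikov algebra over an arbitrary field that satisfies a nontrivial multilinear identity of degree $d\ge2$. There are simple algebras $S_1,\ldots,S_\nu$, $\nu\ge0$, each of which is $\k$ or an algebra $S(P)$ of dimension less than $d$, with the following properties.
\begin{itemize}
\item[(i)] Each $S_i$ satisfies all multilinear identities of $N$.
\item[(ii)] If $T$ is the ideal of multilinear identities of $S_1\times\cdots\times S_\nu$, then $(T\cap J)[N]$ is nilpotent, and $T[N]$ is right nilpotent.
\item[(iii)] $T$ contains every ideal $T'$ of $\Nov$ for which $T'[N]$ is solvable, and $T$ is the ideal of multilinear identities of $N/T[N]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $I$ be the ideal of multilinear identities of $N$. By Lemma~\ref{lm:simple}, if $S(P)$ satisfies $I$, then $\deg P<d$. For a fixed degree, the condition that $S(P)$ satisfies a given ideal is a system of polynomial equations over $\k$ on the coefficients of $P$. So the multilinear identities of $S(P)$ are inherited by its specializations. Take the generic points of the irreducible components of the systems corresponding to $I$, omitting $P=t^2$ if it occurs. Let the $S_i$ be the corresponding algebras, together with $\k$ if $\k$ satisfies $I$. Then (i) holds, so $I\subset T$, and every $S(P)$ that satisfies $I$ satisfies $T$.

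We claim that for some $M$,
\begin{equation}\label{eq:uniform}
f_1*\cdots*f_M*\alpha^{*M}\in I\qquad\text{for all }f_j\in T(X_j).
\end{equation}
Let $g_1,\ldots,g_k$ be the elements of $T$ given by Lemma~\ref{lm:lead}. By Proposition~\ref{pr:null}, we have $g_i^{*m_i}*\alpha^{*n_i}\in I$. Choose $M$ not less than $\sum m_i$ and than all $n_i$. The degree of the product \eqref{eq:uniform} equals $\sum|X_j|+M$, the number of available variables, so \eqref{eq:lin} applies to linear combinations in these variables. We may therefore assume that each $f_j$ is obtained from some $g_i$ by elementary operations. For some $i$, at least $m_i$ of the $f_j$ come from $g_i$. Perform the corresponding operations on the factors of $g_i^{*m_i}*\alpha^{*n_i}$, and multiply by the remaining factors, one monomial at a time. This proves \eqref{eq:uniform}.

Consider a product, with any bracketing, of $2M$ elements $f_j\in(T\cap J)(X_j)$ with disjoint $X_j$. Its symbol is a linear combination of products $\prod_j\sigma_{X_j}^{e_j}f_j$. Each factor $\sigma_{X_j}^{e_j}f_j$ belongs to $T$, being the result of substituting $f_j$ for $x$ in $x^{(e_j)}y_1\cdots y_{e_j}$. Keep the first $M$ factors, and expand the product of the others into monomials. Every such monomial has at least $M$ exponents greater than one. By \eqref{eq:uniform}, Lemma~\ref{lm:raise} and (b), all the resulting terms belong to $I$, and by \eqref{eq:lin} so does their sum. Thus $(T\cap J)[N]$ is nilpotent.

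If $\k$ satisfies $I$, then $\lambda$ vanishes on $T$, and \eqref{eq:lambda} shows that $T[N]\circ T[N]\subset(T\cap J)[N]$. Otherwise $\lambda(f)\ne0$ for some $f\in I(n)$, and \eqref{eq:lambda} gives $t_1\cdots t_n\in I+J$. Then in all arities greater than $n$ we have $\Nov=I+J$, and hence $T=I+T\cap J$. In both cases the algebra $T[N]/(T\cap J)[N]$ is nilpotent. So $T[N]$ is solvable, and therefore right nilpotent. This proves (ii).

The solvability of $T'[N]$ is expressed by multilinear identities of $N$. It therefore implies that of $T'[S_i]$, and $T'[S_i]=0$ by simplicity. This gives $T'\subset T$. Applying it to the ideal $T'$ of multilinear identities of $N/T[N]$, for which $T'[N]\subset T[N]$, we complete the proof of (iii).
\end{proof}

The hypothesis that some multilinear identity holds cannot be dropped, as the identity $x(y')^p=0$ shows. The theorem yields an analogue of the theorems of Kaplansky and Posner.

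\begin{corollary}
A nonzero prime Novikov algebra $N$ with a nontrivial multilinear identity of degree $d$ has the same multilinear identities as $\k$ or as one of the algebras $S(P)$. The dimension of its central closure over its extended centroid is a power of $p$ less than~$d$.
\end{corollary}

\begin{proof}
A prime Novikov algebra has no nonzero solvable ideals, so $T[N]=0$. If $T_i$ is the ideal of multilinear identities of $S_i$, the left-normed product of the ideals $T_i[N]$ lies in $T[N]$. So one of them vanishes, which proves the first claim.

For the second, we use Razmyslov's rank theorem \cite[Th.~4.1]{Raz}: if $n$ is the largest number such that some multilinear polynomial alternating in $n$ arguments is not an identity of a prime algebra, then its central closure has dimension $n$ over the extended centroid. For $\k$ this number is $1$. For $S(P)$ it is $q=\dim S(P)$, since $V_q$ is not an identity by Lemma~\ref{lm:simple}.
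\end{proof}

\section{Exponents of Novikov algebras}\label{sec:exp}

If $I$ is the ideal of multilinear identities of $N$, the \emph{codimensions} of $N$ are the numbers $c_n(N)=\dim\Nov(n)/I(n)$. Recall that $E_q$ is the minimum of $h_q(z)/z$ on $(0,1]$, where $h_q(z)=1+z+\cdots+z^{q-1}$. Taking $z=1/2$ shows that $E_q<4$.

\begin{theorem}\label{th:exp}
For every Novikov algebra $N$, the limit $\exp(N)=\lim_{n\to\infty}c_n(N)^{1/n}$ exists. The set of its values is $\{0,1,2,4\}$ if $p=0$, and $\{0,1,2,4\}\cup\{E_{p^r}\colon r\ge1\}$ if $p>0$. The value $4$ occurs only if $N$ has no nontrivial multilinear identity. If $2<\exp(N)<4$, then $\exp(N)=E_q$, where $q$ is the largest dimension of an algebra $S(P)$ that satisfies all multilinear identities of $N$.
\end{theorem}

\begin{proof}
If $I=0$, then $c_n(N)=\binom{2n-2}{n-1}$ and the limit is $4$, as in \cite{Dzh}. Let $I\ne0$, and let $q\ge2$ be the least number such that $I$ contains a nonzero polynomial $f$ with all exponents at most $q$. We may assume that $f$ has arity at least two. Call a Novikov word \emph{standard} if it is not the leading word of an element of $I$. Then $c_n(N)$ is the number of standard words of length $n$. By Lemma~\ref{lm:lead}, a Novikov word $u$ with $u\trianglelefteq w$ is standard whenever $w$ is.

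\emph{The upper bound.} Let $p^r$ be the largest power of $p$ not exceeding $q$. By Proposition~\ref{pr:add}, the ideal $I$ contains some $xU_{r,m}$. In every monomial of its symbol, the $L=m(r+1)$ arguments of the Wronskians have positive exponents not exceeding $q+1$, and the other arguments, at most $1+Lq$ in number, have the exponent zero. Suppose that a Novikov word $w$ has $L$ letters greater than $q$. By \eqref{eq:zeros}, it has at least $1+Lq$ zeros. Placing the arguments of $xU_{r,m}$ at these letters and zeros, we obtain a leading word $u\trianglelefteq w$. So a standard word has fewer than $L$ letters greater than $q$.

Now try to embed the leading word of $f$ in a standard word $w$, from left to right, always using the first suitable letter. The attempt fails. Hence, after removing the letters that were used, $w$ splits into boundedly many intervals, each of which has no zeros or has no letters greater than $q-1$. Remove also the letters greater than $q$. Each remaining interval is a word in the alphabet $\{1,\ldots,q\}$ or in the alphabet $\{0,\ldots,q-1\}$.

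For words of length $n$, there are $n^{O(1)}$ choices of the removed letters, their positions, and the alphabets. For each choice and each $z\in(0,1]$, the sum of $z^{w_1+\cdots+w_n}$ over the corresponding words is at most $h_q(z)^n$. Every Novikov word contributes $z^{n-1}$. Therefore
\[
c_n(N)\le n^{O(1)}E_q^{\,n}.
\]

\emph{The case $q\ge3$.} By the minimality of $q$, the monomials with all exponents less than $q$ are linearly independent modulo $I$. So $c_n(N)$ is at least the coefficient of $z^{n-1}$ in $h_q(z)^n$. The derivative of the convex function $h_q(z)/z$ at $z=1$ is nonnegative, so $E_q$ is attained at a critical point $z_0$. This means that the probability distribution $z_0^j/h_q(z_0)$ on $\{0,\ldots,q-1\}$ has mean one. By the local limit theorem, the coefficient in question has the order $E_q^{\,n}/\sqrt n$. Thus $\exp(N)=E_q$.

By Lemma~\ref{lm:simple}, the algebras $S(P)$ that satisfy $I$ have dimension at most $q$. If none had dimension $q$, the alternating polynomial $V_q$ would be an identity of all of them. Proposition~\ref{pr:null} would then give $V_q^{*m}*\alpha^{*n}\in I$, contrary to the minimality of $q$. So $p>0$, and $q$ is the largest of these dimensions; in particular, it is a power of $p$.

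\emph{The case where $q=2$ and $I$ contains no $\alpha^{*m}$.} By Proposition~\ref{pr:null} with $g=1$, some $S(P)$ satisfies $I$. Then $p=2$ and $P=t^2+c_1t+c_0\ne t^2$. Consider the remainders of the monomials of $\Nov(n)$ with exponents at most two. If $c_1\ne0$, their terms of highest degree give, up to nonzero scalars, all squarefree monomials whose degree is between $(n-1)/2$ and $n-1$. If $c_1=0$, the remainders give all squarefree monomials whose degree has the parity of $n-1$. In both cases $c_n(N)\ge2^{n-1}-1$, so $\exp(N)=2$.

\emph{The case where $q=2$ and $\alpha^{*m}\in I$.} Now $J_m\subset I$, so a standard word has fewer than $m$ letters greater than one. Suppose first that for some $l$ no standard word $w$ satisfies $(01)^l\trianglelefteq w$. Then standard words consist of boundedly many runs of equal letters, and $c_n(N)\le n^{O(1)}$. Since $c_n(N)=0$ implies $c_{n+1}(N)=0$, the limit is $0$ or $1$.

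Otherwise, given $n$, take a standard word $w$ with $(01)^l\trianglelefteq w$ for $l=mn+2n+1$. By \eqref{eq:zeros}, it has a letter greater than $n$, and $(01)^n$ embeds on one side of that letter, say on the left. If $v$ is any word of length $n-1$ in $0$ and $1$ with $j\ge1$ zeros, then $vj$ is a Novikov word and $vj\trianglelefteq w$. Thus $c_n(N)\ge2^{n-1}-1$, and $\exp(N)=2$.

Finally, all the listed values occur. The zero algebra and the field $\k$ have the exponents $0$ and $1$. For $I=J_2$ we have $q=2$, and all the words $vj$ are standard, so the exponent is $2=E_2$. For $p^r\ge3$, the algebra $\calO_{p^r}=S(t^{p^r})$ has $q=p^r$ by Lemma~\ref{lm:simple}, and its exponent is $E_{p^r}$.
\end{proof}

\end{document}
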